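\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\title{Almost disjoint refinements, unbounded reals and Sacks reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

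\begin{abstract}
Farkas, Khomskii and Vidny\'anszky proved that, after adding a real, the ground model positive sets of an analytic or coanalytic ideal $\I$ can be shrunk to positive sets whose pairwise intersections lie in $\I$. They asked whether the intersections can be made finite. We prove the following.

1) They can be made finite in every extension containing an unbounded real. The same argument refines any family of fewer than $\mf d$ positive sets of an everywhere meager ideal.

2) In general they cannot: there is a tall Borel ideal for which this fails after adding one Sacks real.

3) There is a tall analytic ideal for which it fails after every countable support iteration of Sacks forcing. Hence it is independent of ZFC whether every family of fewer than $\mf c$ positive sets of an everywhere meager ideal has such a refinement. This settles a second question of the same authors.
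\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost disjoint refinement} (ADR) of a family $\mc H\sub[\om]^\om$ assigns an infinite $A_H\sub H$ to each $H\in\mc H$, so that the sets assigned to different members have finite intersection. Two classical theorems produce such refinements.

\begin{thm}[Balcar, Vojt\'a\v s \cite{BV}]\label{BV}
Each free ultrafilter on $\om$ admits an ADR.
\end{thm}

\begin{thm}[Balcar, Paz\'ak \cite{BP}; Brendle, see {\cite[Theorem 1.3]{FKV}}]
If $V\sub W$ are transitive models and $W$ contains a real not in $V$, then $W$ contains an ADR of $[\om]^\om\cap V$.
\end{thm}

Models are always models of a sufficiently large finite part of ZFC. Farkas, Khomskii and Vidny\'anszky \cite{FKV} extended the second theorem to ideals. Our ideals live on countably infinite sets, are proper, and contain the finite sets. The sets outside $\I$ are called \emph{positive}, and they form the family $\I^+$. An ideal is \emph{tall} if every infinite set has an infinite subset in it. It is \emph{everywhere meager} if $\I\cap\mc P(X)$ is meager in $\mc P(X)$ for each $X\in\I^+$. Analytic and coanalytic ideals are everywhere meager.

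\begin{df}[\cite{FKV}]
Let $\mc H\sub\I^+$, and let $A_H\sub H$ be positive for each $H\in\mc H$. The family $\{A_H:H\in\mc H\}$ is an \emph{$\I$-ADR} of $\mc H$ if $A_H\cap A_K\in\I$ whenever $H\ne K$. It is an \emph{$(\I,\Fin)$-ADR} of $\mc H$ if all these intersections are finite.
\end{df}

\begin{thm}[{\cite[Theorem 1.6]{FKV}}]\label{FKV}
Let $V\sub W$ be transitive models such that $\om_1^W\sub V$ and $W$ contains a real not in $V$. For every analytic or coanalytic ideal $\I$ coded in $V$, the family $\I^+\cap V$ has an $\I$-ADR in $W$.
\end{thm}

The same paper shows that fewer than $\mf c$ positive sets of an everywhere meager ideal always have an $\I$-ADR, and that they have an $(\I,\Fin)$-ADR under Martin's Axiom. It leaves open whether the stronger conclusion holds in general.

\begin{que}[{\cite[Questions 8.2 and 1.11]{FKV}}]\label{Q}\leavevmode
\begin{itemize}
\item[(a)] In Theorem \ref{FKV}, can one obtain an $(\I,\Fin)$-ADR?
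\item[(b)] If $\I$ is everywhere meager, must each $\mc H\sub\I^+$ of size less than $\mf c$ have an $(\I,\Fin)$-ADR?
\end{itemize}
\end{que}

We know of no later progress on either question, and we answer both. We begin on the positive side. A function in $\om^\om$ is \emph{unbounded over $V$} if no member of $\om^\om\cap V$ eventually dominates it, and $\mf d$ is the dominating number.

\begin{thm}\label{pos}\leavevmode
\begin{itemize}
\item[(a)] Let $V\sub W$ be transitive models such that $W$ contains a function unbounded over $V$. Let $\I$ be an analytic or coanalytic ideal coded in $V$, or the ideal generated in $W$ by any everywhere meager ideal of $V$. Then $\I^+\cap V$ has an $(\I,\Fin)$-ADR in $W$.
\item[(b)] If $\I$ is everywhere meager, then each $\mc H\sub\I^+$ of size less than $\mf d$ has an $(\I,\Fin)$-ADR.
\end{itemize}
\end{thm}

Part (a) covers, for example, the Cohen, Hechler, Laver, Miller and Mathias extensions. It also removes the assumption $\om_1^W\sub V$ from Theorem \ref{FKV}: when that assumption fails, $\Pw\cap V$ is countable in $W$, so $W$ contains an unbounded function. (In this case we require the code to define an ideal in $W$, and we compute $\I^+$ there.)

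Our main result is that a new real alone is not enough.

\begin{thm}\label{borel}
There is a tall Borel ideal $\I$ such that, if $s$ is a Sacks real over $V$, then $\I^+\cap V$ has no $(\I,\Fin)$-ADR in $V[s]$.
\end{thm}

For an analytic ideal, the failure persists however many Sacks reals we add iteratively.

\begin{thm}\label{iter}
There are a tall analytic ideal $\I$ and a family $\mc H\sub\I^+$ such that every countable support iteration of Sacks forcing forces that $\mc H$ has no $(\I,\Fin)$-ADR.
\end{thm}

\begin{cor}\label{indep}
Question \ref{Q}(b) is independent of $\mathrm{ZFC}+\mf c=\om_2$. The answer is yes if $\mf d=\mf c$. In the Sacks model it is no, even for a tall analytic ideal and a family of size $\om_1$.
\end{cor}

Finally, the unbounded function in Theorem \ref{pos}(a) is not always necessary, since random forcing adds no such function.

\begin{prop}\label{random}
Assume CH in $V$, and let $\I$ be an analytic or coanalytic ideal coded in $V$. If $x$ is random over $V$, then $\I^+\cap V$ has an $(\I,\Fin)$-ADR in $V[x]$.
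\end{prop}

The counterexamples rest on one idea. Suppose that an almost disjoint family in a Sacks extension has a positive member for every ground model Borel ideal. We can then pick countably many members and a condition so that the values of these members at different points of the condition intersect. This produces a ground model ideal containing every set almost disjoint from the chosen members, and hence containing all the remaining members.

Section \ref{prelim} collects the tools from descriptive set theory. Theorem \ref{pos} and Proposition \ref{random} are proved in Section \ref{secpos}, Theorem \ref{borel} in Section \ref{secborel}, and Theorem \ref{iter} with its corollary in Section \ref{seciter}. Section \ref{secque} describes what remains open.

\section{Ideals and Baire category}\label{prelim}

We write $\forall^*z$ for ``for comeager many $z$'' and $\exists^*z$ for ``for nonmeager many $z$''. These quantifiers preserve Borel sets \cite[16.1]{Ke}. For Borel relations, the Kuratowski--Ulam theorem \cite[8.41]{Ke} says that $\exists^*x\,\exists^*y$ is equivalent to $\exists^*(x,y)$, and likewise for $\forall^*$. Borel sets and continuous functions are reinterpreted in extensions without change of notation. We use the absoluteness of $\Pi^1_1$ statements and, when $\om_1^W\sub V$, Shoenfield's absoluteness of $\Pi^1_2$ statements.

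\begin{thm}[Talagrand \cite{Ta}]\label{tal}
An ideal on $X$ is meager if and only if $X$ has a partition into finite sets such that every set containing infinitely many of the pieces is positive.
\end{thm}

We call this a \emph{Talagrand partition} of $X$. A \emph{cube} in $(2^\om)^T$ is a product $\prod_{t\in T}K_t$ of nonempty perfect sets, all but countably many of which equal $2^\om$. The next two facts are known (see \cite{CP} and \cite{DS}, respectively); we include the short proofs.

\begin{fact}\label{cube}
If $T$ is countable, then every nonmeager Borel set $G\sub(2^\om)^T$ contains a cube.
\end{fact}

\begin{proof}
Identify the space with $2^{T\times\om}$. We have $G\supseteq O\cap\bigcap_nO_n$, where $O$ is basic open and each $O_n$ is open and dense. First fix values at the finitely many positions that define $O$. At step $n$, declare one unused position to be free. Then run through the finitely many assignments to the free positions, and fix values at finitely many unused positions so that every point with the fixed values lies in $O_n$. We can arrange that each $\{t\}\times\om$ receives infinitely many free positions. The points having all the fixed values form a cube inside $G$.
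\end{proof}

\begin{fact}\label{ext}
Let $\J$ be an analytic ideal and $\mc H$ a nonempty analytic set of positive sets. Then $\J$ is contained in a Borel ideal disjoint from $\mc H$. In particular, every analytic ideal is contained in a Borel ideal.
\end{fact}

\begin{proof}
The property ``no member of $\mc H$ is covered by finitely many members of $\mc B$'' is $\Pi^1_1$ on $\Sigma^1_1$. By the First Reflection Theorem \cite[35.10]{Ke}, in its dual form, every analytic $\mc B$ with this property has a Borel superset with it. So we can build $\J=\J_0\sub\mc B_0\sub\J_1\sub\mc B_1\sub\cdots$, where $\mc B_n$ is Borel and has the property, and $\J_{n+1}$ is the analytic ideal generated by $\mc B_n$. The union is the required ideal.
\end{proof}

\section{Unbounded reals and random reals}\label{secpos}

A \emph{block sequence} is an infinite sequence of pairwise disjoint nonempty finite subsets of $\om$. A family $(b_i)_{i\in I}$ of block sequences is \emph{refinable} if there are pairwise almost disjoint sets $A_i$ such that $A_i$ is a union of infinitely many blocks of $b_i$. We can determine exactly when this happens for the families that concern us.

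\begin{prop}\label{blocks}\leavevmode
\begin{itemize}
\item[(a)] For transitive models $V\sub W$, the family of all block sequences of $V$ is refinable in $W$ if and only if $W$ contains a function unbounded over $V$.
\item[(b)] The least size of a family of block sequences that is not refinable is $\mf d$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(b_i)_{i\in I}$ be either a family of size less than $\mf d$, or the family in (a), where $W$ contains an unbounded function. In the latter case we work in $W$. For a nonempty finite $F\sub I$, let $f_F(m)$ be the least $k$ such that $[m,k)$ contains a block of $b_i$ for every $i\in F$. The function $f_F$ is nondecreasing. In both cases there is an increasing $g$, with $g(m)>m$ for all $m$, which is not eventually dominated by any $f_F\circ f_F$. Put $j_0=0$, $j_{n+1}=g(j_n)$, $J_n=[j_n,j_{n+1})$, and
\[D_i=\{n:J_n\text{ contains a block of }b_i\}.\]

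Each $\bigcap_{i\in F}D_i$ is infinite. Otherwise $f_F(j_n)>j_{n+1}$ for all large $n$, and then for all large $n$ and all $m\in J_n$,
\[g(m)\le j_{n+2}<f_F(j_{n+1})\le f_F(f_F(j_n))\le f_F(f_F(m)).\]
Hence the sets $D_i$ belong to one free ultrafilter. Take an ADR of it by Theorem \ref{BV}, and split each member of this ADR into $\mf c$ almost disjoint infinite sets. Since $|I|\le\mf c$, we obtain pairwise almost disjoint infinite sets $E_i\sub D_i$ for $i\in I$. Let $A_i$ be the union of those blocks of $b_i$ that lie in some $J_n$ with $n\in E_i$. These sets show that the family is refinable.

For the converses, let $\mc F$ be a dominating family of increasing functions. For $f\in\mc F$ let $b_f$ consist of the intervals $[k_n,k_{n+1})$, where $k_0=0$ and $k_{n+1}=f(k_n)+1$. Suppose that sets $A_f$ refine this family, and take two of them, $A$ and $A'$. Some $f\in\mc F$ eventually dominates both $m\mapsto\min(A\setminus m)$ and $m\mapsto\min(A'\setminus m)$. Almost every block of $b_f$ meets both $A$ and $A'$. So $A_f$ has infinite intersection with both, which is impossible. Apply this with $|\mc F|=\mf d$ for (b), and with $\mc F\sub V$ for (a).
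\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
For (b), choose a Talagrand partition of each $H\in\mc H$ and apply Proposition \ref{blocks}(b).

For (a), choose in $V$ a Talagrand partition of each positive set and apply Proposition \ref{blocks}(a). We must check that a set containing infinitely many pieces of one of these partitions is still positive in $W$. For an ideal generated by ground model sets this is immediate. For an analytic or coanalytic ideal it is a $\Pi^1_2$ statement, so it holds in $W$ provided that $\om_1^W\sub V$. If $\om_1^W\not\sub V$, then every ordinal of $V$ is countable in $W$. So $\I^+\cap V$ is countable in $W$, and we apply (b) there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
We regard the random real as a point of $\Omega=\prod_{l\in\om}2^{l+1}$ with the uniform product measure, and write $x'=^*x$ if $x'(l)=x(l)$ for almost all $l$. Work in $V$, and let $\I^+=\{X_\al:\al<\om_1\}$. Fix functions $g_\al$ with $g_\al(l)\le l$, such that $\be<\al$ implies $g_\be(l)<g_\al(l)$ for almost all $l$. Put $x^\al(l)=x(l)\rs(g_\al(l)+1)$.

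By recursion we define Borel functions $Y_\al:\Omega\to\mc P(X_\al)$, with $Y_\al(x)$ depending only on $x^\al$, and partitions $(J^\al_t)_{t\in2^{<\om}}$ of $\om$ into finite sets. For $\be<\al$ write
\begin{align*}
L_{\be\al}(x)&=\bigcup\{J^\be_t:l\in\om,\ x^\al(l)\sub t\in2^{l+1}\},\\
\mc F_\al(x)&=\{Y_\be(x')\cap L_{\be\al}(x):\be<\al,\ x'=^*x\}.
\end{align*}
We require the following for every $x$ random over $V$:
\begin{itemize}
\item[(1)] $Y_\al(x)$ is almost disjoint from each member of $\mc F_\al(x)$;
\item[(2)] $Y_\al(x)\cap\bigcup_{t\in T}J^\al_t$ is positive for each infinite $T\sub2^{<\om}$.
\end{itemize}
Then the sets $A_\al=Y_\al(x)\cap\bigcup_lJ^\al_{x(l)}$ form the required refinement, because for $\be<\al$ the set $A_\be$ is contained in a member of $\mc F_\al(x)$.

At stage $\al$, let $\sigma x$ be the result of flipping the bit $x(l)(g_\al(l))$ for every $l$. For $\be<\al$ we have $(\sigma x)^\be=^*x^\be$. So members of $\mc F_\al(x)$ and of $\mc F_\al(\sigma x)$ have the forms
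\[U=Y_\be(x')\cap L_{\be\al}(x),\qquad U'=Y_\gamma(x'')\cap L_{\gamma\al}(\sigma x),\]
where $x',x''=^*x$. Let $x$ be random; then so are $x'$ and $x''$. If $\be=\gamma$, then $U\cap U'=\emptyset$. If $\be<\gamma$, then $U\sub^*Y_\be(x')\cap L_{\be\gamma}(x'')\in\mc F_\gamma(x'')$, so $U\cap U'$ is finite by (1). The case $\gamma<\be$ is symmetric.

Both families are countable, so some set almost contains every member of the first and is almost disjoint from every member of the second. It divides $X_\al$ into two parts, one of which is positive. Therefore the statement
\[\text{``some positive subset of $X_\al$ is almost disjoint from each member of $\mc F_\al(x)$''}\]
holds of $x$ or of $\sigma x$. It is invariant under $=^*$, and $\sigma$ preserves the measure. By the zero-one law it holds of every random $x$. It is a $\Sigma^1_2$ statement about $x^\al$, so it is forced to have a witness in $V[x^\al]$. Choose a Borel function $Y_\al$ of $x^\al$ giving such a witness. This secures (1).

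In $V[x]$ the set $Y_\al(x)$ has a Talagrand partition. By the Borel--Cantelli lemma, each random name for a member of $\om^\om$ is forced to be eventually dominated by a single ground model function. So $V$ contains an interval partition such that, for every random $x$, almost all of its intervals contain a piece of that Talagrand partition. Index the intervals by $2^{<\om}$ to get (2).
\end{proof}

\section{Proof of Theorem \ref{borel}}\label{secborel}

Sacks conditions are nonempty perfect subsets of $2^\om$, and a condition belongs to the generic filter exactly when it contains the generic real $s$. We use two standard properties. Below any condition, a given name for a subset of $\om$ can be forced to equal $B(\dot s)$ for some continuous $B$. And if $P$ forces $\dot s$ into a Borel set, then that set contains a perfect subset of $P$.

Let $Z$ be homeomorphic to $2^\om$ and let $C:Z\to\Pw$ be continuous. Put
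\[\J(C)=\{X\sub\om:\forall^*z\ \ X\cap C(z)\text{ is finite}\}.\]
We call $C$ a \emph{cloud} if $C(z)$ is infinite for nonmeager many $z$. In that case $\J(C)$ is a Borel ideal.

\begin{lem}\label{link}
Let $(\dot X_e)_{e\in E}$ be Sacks names for subsets of $\om$, and let $P_1,\dots,P_k$ be conditions. There are conditions $Q_i\sub P_i$, continuous maps $B_i:Q_i\to\Pw$ and a cloud $C$ such that:
\begin{itemize}
\item[(i)] for all $(x_i)\in\prod_iQ_i$, the set $C(z)\cap\bigcap_iB_i(x_i)$ is infinite for comeager many $z$;
\item[(ii)] for each $i$, either $Q_i\Vdash\dot X_e\in\J(C)$ for all $e$, or $Q_i\Vdash B_i(\dot s)=\dot X_e$ for some $e$.
\end{itemize}
\end{lem}

\begin{proof}
Say that a cloud $C$ \emph{kills} $i$ if some condition below $P_i$ forces $\dot X_e\in\J(C)$ for all $e$. Choose a cloud $C_0:Z_0\to\Pw$ for which the set of killed indices is maximal. For a killed $i$, let $Q_i$ be a witness and let $B_i$ be constantly $\om$. We may assume that the other indices are $1,\dots,l$. For $i=1,\dots,l$ we choose $Q_i$ and $B_i$ so that
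\[C_i(z,x_1,\dots,x_i)=C_0(z)\cap B_1(x_1)\cap\dots\cap B_i(x_i)\]
is a cloud on $Z_0\times Q_1\times\dots\times Q_i$.

Suppose that $C_{i-1}$ is given. The inclusion $\J(C_0)\sub\J(C_{i-1})$ holds in every model, so $C_{i-1}$ kills all indices killed by $C_0$. By maximality it does not kill $i$. Hence there are $e$, a condition $Q_i\sub P_i$ and a continuous $B_i$ such that $Q_i\Vdash\dot X_e=B_i(\dot s)\notin\J(C_{i-1})$. Shrinking $Q_i$, we may assume that $B_i(x)\notin\J(C_{i-1})$ for all $x\in Q_i$. By Kuratowski--Ulam, $C_i$ is a cloud.

The set on which $C_l$ takes infinite values is comeager in some nonempty clopen box $Z\times O_1\times\dots\times O_l$. By Kuratowski--Ulam and Fact \ref{cube}, we can shrink $Q_1,\dots,Q_l$ so that (i) holds for $C=C_0\rs Z$. Since $\J(C)\supseteq\J(C_0)$, condition (ii) holds as well.
\end{proof}

We now define the ideal. Call a pair $(C,B)$ of continuous maps $2^\om\to\Pw$ \emph{$n$-linked} if, whenever $u\sub y_u\in2^\om$ for all $u\in2^n$, the set $C(z)\cap\bigcap_uB(y_u)$ is infinite for comeager many $z$. Equivalently, for every $m$, every basic open $O$ and every such tuple $(y_u)$, there is $z\in O$ for which this set has an element above $m$. The tuples range over a compact space. So the $n$-linked pairs form a $G_\delta$ set in the topology of uniform convergence.

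The sequences $(C_t,B_t)_{t\in2^{<\om}}$ in which each $(C_t,B_t)$ is $|t|$-linked therefore form a nonempty Polish space. Fix a Borel map
\[e\mapsto(C^e_t,B^e_t)_{t\in2^{<\om}}\]
from $2^\om$ onto this space, all of whose fibres are uncountable.

Our ideal lives on $2^{<\om}\times\om$. The \emph{columns} of a set $A$ are the sets $(A)_t=\{k:(t,k)\in A\}$. For $e\in2^\om$ put
\[H_e=\{e\rs n:n\in\om\}\times\om.\]
Let $\I_0$ be generated by the following sets:
\begin{itemize}
\item[(A)] the sets all of whose columns are finite;
\item[(B)] for each $e$, the sets $A\sub H_e$ for which there is $y\in2^\om$ such that
\[(A)_t\cap B^e_t(y)\in\J(C^e_t)\quad\text{for all but finitely many }t\sub e.\]
\end{itemize}

\begin{lem}
$\I_0$ is a tall analytic ideal, and every $H_e$ is positive.
\end{lem}

\begin{proof}
The set of generators is analytic, and hence so is $\I_0$. It contains each $\{t\}\times\om$ as well as the sets in (A), which gives tallness.

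Suppose that finitely many generators cover $H_e$. Those of type (B) associated with some $e'\ne e$ meet only finitely many columns of $H_e$. Let $A_1,\dots,A_k$ be the ones associated with $e$, with witnesses $y_1,\dots,y_k$. By merging generators we may assume that the $y_i$ are distinct. Take $t\sub e$ so long that the sequences $y_i\rs|t|$ are distinct, $\bigcup_i(A_i)_t$ is cofinite, and $(A_i)_t\cap B^e_t(y_i)\in\J(C^e_t)$ for all $i$. Then $\bigcap_iB^e_t(y_i)\in\J(C^e_t)$, where an empty intersection means $\om$. This contradicts the fact that $(C^e_t,B^e_t)$ is $|t|$-linked.
\end{proof}

The set $\{H_e:e\in2^\om\}$ is compact. By Fact \ref{ext} there is a Borel ideal $\I\supseteq\I_0$ for which every $H_e$ is positive. It is tall, and the inclusion $\I_0\sub\I$, being $\Pi^1_1$, holds in $V[s]$.

\begin{proof}[Proof of Theorem \ref{borel}]
Suppose that $P$ forces that the sets $\dot A_e\sub H_e$, for $e\in2^\om\cap V$, are positive and pairwise almost disjoint. We build conditions $P_u\sub P$ for $u\in2^{<\om}$, such that $P_{u^\frown0}$ and $P_{u^\frown1}$ are disjoint subsets of $P_u$ of diameter at most $2^{-|u|}$.

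At level $n$, we shrink the $2^n$ conditions by applying Lemma \ref{link} once for each $t\in2^n$, to the names $(\dot A_e)_t$. The conclusions of that lemma survive further shrinking. We obtain clouds $C_t$, which we may take to have domain $2^\om$, and continuous maps $B_{t,u}:P_u\to\Pw$ for $u\in2^n$. For each pair $(t,u)$ in the second alternative of (ii), fix a witness $e(t,u)$. Let $N$ be the countable set of these witnesses.

Put $Q=\bigcap_n\bigcup_{u\in2^n}P_u$, and let $h:2^\om\to Q$ be the homeomorphism with $h(y)\in\bigcap_nP_{y\rs n}$. Define
\[B_t(y)=B_{t,\,y\rs|t|}(h(y)).\]
By (i), each $(C_t,B_t)$ is $|t|$-linked. So in $V$ we can choose $e\notin N$ with $(C^e_t,B^e_t)=(C_t,B_t)$ for all $t$.

Let $s\in Q$ be generic and let $y=h^{-1}(s)$. Fix $t$ and put $u=y\rs|t|$, so that $P_u$ is in the generic filter. In the first alternative of (ii), we have $(A_e)_t\in\J(C_t)$. In the second, $B_t(y)=(A_{e(t,u)})_t$, which has finite intersection with $(A_e)_t$ because $e\ne e(t,u)$. In both cases $(A_e)_t\cap B_t(y)\in\J(C_t)$. Thus $A_e$ is a generator of type (B), and $A_e\in\I$, a contradiction.
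\end{proof}

\section{Refinements in iterated Sacks extensions}\label{seciter}

The proof of Lemma \ref{link} treats the conditions $P_i$ independently. In an iteration, the corresponding conditions have common initial parts, and we need an induction on the length of the iteration. We use Kanovei's description of the iteration \cite{Ka}, with the word ``prism'' taken from \cite{CP}. Lemmas \ref{systems} and \ref{fusion} are versions of his lemmas on splitting systems. Control of all finite tuples from a condition by Baire category also appears in the work of Schilhan \cite{Sc}.

Let $\lam$ be an ordinal. A \emph{parametrization} is a continuous map $h:(2^\om)^\lam\to(2^\om)^\lam$ such that
\[x\rs\xi=y\rs\xi\iff h(x)\rs\xi=h(y)\rs\xi\qquad(\xi\le\lam),\]
and such that $h=h_0\times\mathrm{id}$, where $h_0$ acts on a countable set of coordinates, called a \emph{support}. The range of a parametrization is a \emph{prism}. Let $\PP_\lam$ be the set of prisms, ordered by inclusion.

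All Borel sets and continuous $\Pw$-valued maps below depend on countably many coordinates. Category, Borelness and absoluteness are understood in a sufficiently large countable subproduct.

A parametrization $h$ of $P$ induces a parametrization $h\rs\xi$ of the projection $P\rs\xi$. It also gives a bijection between all prisms and the prisms inside $P$. Pulling back by $h$, we obtain two facts. First, if $R\sub P\rs\xi$ is a prism, then
\[P\wedge R=\{x\in P:x\rs\xi\in R\}\]
is a prism with projection $R$. Second, by Fact \ref{cube}, every Borel set that is nonmeager in a prism contains a prism.

We use the following from \cite{Ka} and \cite[Chapter 7]{CP}. The forcing $\PP_\lam$ is equivalent to the countable support iteration of Sacks forcing of length $\lam$. A prism belongs to the generic filter exactly when it contains the generic sequence $s$. Below any prism, a given name for a subset of $\om$ can be forced to equal $C(\dot s)$ for some continuous $C$. It also follows from the preceding paragraph that if $P$ forces $\dot s$ into a Borel set, then that set contains a prism inside $P$.

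Let $L$ be a nonempty finite set, and let $\Delta$ be a symmetric function on $L^2$ with $\Delta(i,i)=\lam$, with $\Delta(i,j)<\lam$ for $i\ne j$, and with
\[\Delta(i,k)\ge\min\{\Delta(i,j),\Delta(j,k)\}.\]
A family $(a_i)_{i\in L}$ of points, prisms or parametrizations is \emph{coherent} if $a_i\rs\Delta(i,j)=a_j\rs\Delta(i,j)$ for all $i,j$. A \emph{system} is a coherent family $\bar P=(P_i)_{i\in L}$ of prisms, and $[\bar P]$ is the set of coherent tuples in $\prod_iP_i$. We write $\bar Q\le\bar P$ if $\bar Q$ is a system for the same $\Delta$ and $Q_i\sub P_i$ for all $i$. The inequality for $\Delta$ gives the following rule.

\begin{itemize}
\item[$(*)$] Let $k\notin L'\sub L$, and let $j\in L'$ maximize $\xi=\Delta(j,k)$. A coherent family indexed by $L'$ stays coherent when we add a $k$th entry whose restriction to $\xi$ equals that of the $j$th entry.
\end{itemize}
Indeed, $\Delta(i,k)\le\min\{\Delta(i,j),\xi\}$ for all $i\in L'$.

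\begin{lem}\label{systems}
Let $\bar P$ be a system and $j\in L$.
\begin{itemize}
\item[(a)] For each prism $Q\sub P_j$ there is $\bar Q\le\bar P$ with $Q_j=Q$.
\item[(b)] The $P_i$ have a coherent family of parametrizations. Every coherent tuple of points $x_i\in P_i$, indexed by a subset of $L$, extends to a member of $[\bar P]$.
\item[(c)] For each $\xi\le\lam$ there are a set $T$ and a homeomorphism
\[\phi:(P_j\rs\xi)\times(2^\om)^T\to[\bar P]\]
such that $\phi(r,w)_j\rs\xi=r$ and the following holds. If $R\sub P_j\rs\xi$ is a prism and $K\sub(2^\om)^T$ is a cube, then $\phi[R\times K]=[\bar Q]$ for some $\bar Q\le\bar P$ with $Q_j\rs\xi=R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $Q_i=P_i\wedge(Q\rs\Delta(i,j))$. To check coherence, let $\delta=\Delta(i,k)$. If $\gamma=\Delta(i,j)<\delta$, then $\Delta(k,j)=\gamma$, and both $Q_i\rs\delta$ and $Q_k\rs\delta$ equal $(P_i\rs\delta)\wedge(Q\rs\gamma)$. Otherwise $\Delta(i,j),\Delta(k,j)\ge\delta$, and both equal $Q\rs\delta$.

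(b) Add one index $k$ at a time, with $j$ and $\xi$ now chosen as in $(*)$. A suitable point exists because $P_k\rs\xi=P_j\rs\xi$. To get a suitable parametrization, take any parametrization $g$ of $P_k$ and put
\[h_k=g\circ\big(((g\rs\xi)^{-1}\circ(h_j\rs\xi))\times\mathrm{id}\big).\]

(c) By (b) we may assume that every $P_i$ is the whole space. Identify $(i,\eta)$ with $(i',\eta)$ in $L\times\lam$ when $\eta<\Delta(i,i')$. A coherent tuple is the same thing as a function from the quotient into $2^\om$. Let $T$ consist of all classes except those of the pairs $(j,\eta)$ with $\eta<\xi$, and let $\phi(r,w)$ be the tuple given by $r$ on these classes and by $w$ on $T$. The required system is
\[Q_i=(R\rs\delta_i)\times\prod_{\delta_i\le\eta<\lam}K_{(i,\eta)},\qquad\text{where }\delta_i=\min\{\xi,\Delta(i,j)\}.\qedhere\]
\end{proof}

\begin{lem}[Fusion]\label{fusion}
Let $\lam>0$ and $P\in\PP_\lam$. There is a construction of the following form. At stage $n$ it presents a system of prisms inside $P$, indexed by $2^n$. We may replace this by any smaller system $(P_u)_{u\in2^n}$, and we may name countably many coordinates. The result is a prism $Q\sub P$ with a countable support $a$ containing all named coordinates, such that:
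\begin{itemize}
\item[(i)] $Q\sub\bigcup_{u\in2^n}P_u$ for every $n$;
\item[(ii)] any finitely many points of $Q$ that agree outside $a$ occur together in a member of $[(P_u)_{u\in2^n}]$, for some $n$.
\end{itemize}
\end{lem}

\begin{proof}
By bookkeeping we choose ordinals $\xi_n<\lam$ so that $a=\{\xi_n:n\in\om\}$ contains the named coordinates and supports of all the $P_u$, and each member of $a$ is listed infinitely often. For distinct $u,v\in2^n$ put
\[\Delta(u,v)=\min\{\xi_m:u(m)\ne v(m)\}.\]
We maintain that the projections of $P_u$ and $P_v$ to $\Delta(u,v)+1$ are disjoint.

At stage $0$ present $P$. Given $(P_u)_{u\in2^n}$, take coherent parametrizations $h_u$ and form the prisms
\[h_u[\{x:x(\xi_n)(0)=i\}],\]
indexed by $u^\frown i$. They form a system. The disjointness requirement for $u^\frown i$ and $v^\frown i'$ is inherited unless $i\ne i'$ and $\xi_n<\Delta(u,v)$. In that case it holds because $h_u\rs(\xi_n+1)=h_v\rs(\xi_n+1)$ is injective. By Lemma \ref{systems}(a), shrink the system so that on each of its prisms the first $n$ bits of the coordinates $\xi_0,\dots,\xi_n$ are constant. Present this system at stage $n+1$.

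For $y\in2^\om$, the set $\bigcap_n(P_{y\rs n}\rs a)$ consists of one point $g(y)$, and $g$ is continuous. By coherence and disjointness, $g(y)$ and $g(y')$ agree below $\xi$ exactly when $y(m)=y'(m)$ for all $m$ with $\xi_m<\xi$. Identify $2^\om$ with $(2^\om)^a$, the coordinate $\xi$ of $y$ being $y\rs\{m:\xi_m=\xi\}$. Then $g\times\mathrm{id}$ is a parametrization, and its range $Q$ satisfies (i).

For (ii), let the points correspond to distinct $y_1,\dots,y_k$. For large $n$ and all $i\ne j$, the sequences $y_i\rs n$ and $y_j\rs n$ are distinct, and
\[\Delta(y_i\rs n,y_j\rs n)=\min\{\xi_m:y_i(m)\ne y_j(m)\}.\]
So the points form a coherent tuple indexed by the $y_i\rs n$. Extend it by Lemma \ref{systems}(b).
\end{proof}

\begin{df}
A \emph{$\lam$-cloud} is a continuous map $C:P\times Z\to\Pw$, where $P=\base(C)$ belongs to $\PP_\lam$ and $Z$ is a power of $2^\om$, possibly a single point.

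Let $P_0\in\PP_\lam$ and let $\J_0$ be a Borel ideal. A set $\D$ of $\lam$-clouds is \emph{rich for $(P_0,\J_0)$} if, for every prism $P\sub P_0$ and every Borel ideal $\J\supseteq\J_0$, there are $C\in\D$ and a prism $Q\sub P\cap\base(C)$ such that
\[\forall x\in Q\ \ \exists^*z\ \ C(x,z)\notin\J.\]
\end{df}

The next proposition is the heart of the argument.

\begin{prop}\label{key}
Let $\D$ be a set of $\lam$-clouds that is rich for $(P_0,\J_0)$.
\begin{itemize}
\item[(a)] Let $\bar P$ be a system of prisms inside $P_0$, and let $\J\supseteq\J_0$ be a Borel ideal. There are $\bar Q\le\bar P$ and $C_i\in\D$ with $Q_i\sub\base(C_i)$ such that
\[\forall\bar x\in[\bar Q]\ \ \exists^*\bar z\ \ \bigcap_iC_i(x_i,z_i)\notin\J.\]
\item[(b)] There are a prism $Q\sub P_0$, a countable $\D_0\sub\D$ and a Borel ideal $\J_1\supseteq\J_0$ such that, for all $x\in Q$ and all $X\notin\J_1$, some $C\in\D_0$ satisfies
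\[x\in\base(C)\quad\text{and}\quad\exists^*z\ \ X\cap C(x,z)\notin\J_0.\]
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\lam$, for all $\D$, $P_0$ and $\J_0$ at once. If $\lam=0$, then a system has only one entry, and (a) is richness. For (b), take the $C$ that richness provides for $\J_0$, and put $\D_0=\{C\}$ and $\J_1=\{X:\forall^*z\ X\cap C(\emptyset,z)\in\J_0\}$. Now let $\lam>0$.

\smallskip
(a) We use a second induction, on $|L|$, for all systems and all $\J$ at once. The case $|L|=1$ is richness. Let $L=L'\cup\{k\}$ with $k\notin L'$, and let $j\in L'$ and $\xi=\Delta(j,k)<\lam$ be as in $(*)$.

We first turn the part indexed by $L'$ into a family of $\xi$-clouds. Consider any $\bar Q\le(P_i)_{i\in L'}$ and any $C_i\in\D$ with $Q_i\sub\base(C_i)$ for $i\in L'$. Take $\phi$ and $T$ for $\bar Q$, $j$ and $\xi$ from Lemma \ref{systems}(c). Define a $\xi$-cloud with base $Q_j\rs\xi$ by
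\[C'(r,(w,\bar z))=\bigcap_{i\in L'}C_i(\phi(r,w)_i,z_i).\]
Let $\D'$ be the set of all $\xi$-clouds obtained in this way.

The set $\D'$ is rich for $(P_j\rs\xi,\J)$. To see this, let a prism $R\sub P_j\rs\xi$ and a Borel ideal $\J'\supseteq\J$ be given. By Lemma \ref{systems}(a), shrink $(P_i)_{i\in L'}$ so that its $j$th entry is $P_j\wedge R$. Apply (a) for $L'$ to this system and $\J'$. The resulting $C'$ has its base inside $R$, and for all $r$ and $w$ there are nonmeager many $\bar z$ with $C'(r,(w,\bar z))\notin\J'$. Kuratowski--Ulam gives richness.

Since $\xi<\lam$, we may apply (b) to $\D'$ and $(P_j\rs\xi,\J)$. We obtain a prism $R\sub P_j\rs\xi=P_k\rs\xi$, a countable $\D'_0\sub\D'$ and a Borel ideal $\J_1\supseteq\J$. By the richness of $\D$, there are $C_k\in\D$ and a prism $S\sub(P_k\wedge R)\cap\base(C_k)$ such that
\[\forall x\in S\ \ \exists^*z_k\ \ C_k(x,z_k)\notin\J_1.\]
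For each such pair $(x,z_k)$, some $C'\in\D'_0$ satisfies $x\rs\xi\in\base(C')$ and
\[\exists^*(w,\bar z)\ \ C_k(x,z_k)\cap C'(x\rs\xi,(w,\bar z))\notin\J.\]
As $\D'_0$ is countable, a single $C'$ works for a nonmeager set of pairs $(x,z_k)$. Let $\bar Q$, $(C_i)_{i\in L'}$, $\phi$ and $T$ be the data defining this $C'$. By Kuratowski--Ulam, the Borel set
\begin{multline*}
G=\big\{(x,w)\in S\times(2^\om)^T:\ x\rs\xi\in\base(C')\text{ and}\\
\exists^*(\bar z,z_k)\ \ C_k(x,z_k)\cap C'(x\rs\xi,(w,\bar z))\notin\J\big\}
\end{multline*}
is nonmeager. Apply Fact \ref{cube} through a parametrization of $S$. It gives a prism $Q'_k\sub S$ and a cube $K$ with $Q'_k\times K\sub G$.

In particular $Q'_k\rs\xi\sub Q_j\rs\xi$. By Lemma \ref{systems}(c), the set $\phi[(Q'_k\rs\xi)\times K]$ equals $[(Q'_i)_{i\in L'}]$ for a system below $\bar Q$ with $Q'_j\rs\xi=Q'_k\rs\xi$. By $(*)$, the family $(Q'_i)_{i\in L}$ is a system. Each of its coherent tuples consists of some $x\in Q'_k$ together with $\phi(x\rs\xi,w)$ for some $w\in K$. Since $(x,w)\in G$, this system and the clouds $C_i$ satisfy (a).

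\smallskip
(b) Run the construction of Lemma \ref{fusion} below $P_0$. At stage $n$ apply (a) with $\J=\J_0$, obtaining $(P_u)_{u\in2^n}$ and clouds $C_u$. Name supports of the bases of these clouds, and the coordinates of $x$ on which the $C_u(x,z)$ depend. Let $Q$ and $a$ be the result, and let $\D_0=\{C_u:u\in2^{<\om}\}$. For $x\in Q$ put
\[\mc K_x=\{X:\text{for all }C\in\D_0\text{ with }x\in\base(C),\ \ \forall^*z\ X\cap C(x,z)\in\J_0\}.\]
Each $\mc K_x$ contains $\J_0$, is closed under subsets and finite unions, and depends only on $x\rs a$. The set $\bigcup_{x\in Q}\mc K_x$ is analytic.

We claim that it generates a proper ideal. Otherwise $\om$ is a finite union of sets $X_i\in\mc K_{x_i}$, and we may assume that the $x_i$ agree outside $a$. By Lemma \ref{fusion}(ii), there are $n$ and a tuple $(x_u)\in[(P_u)_{u\in2^n}]$ such that $\om=\bigcup_uX_u$ with $X_u\in\mc K_{x_u}$. For comeager many $\bar z$ we then have
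\[\bigcap_uC_u(x_u,z_u)\sub\bigcup_u\big(X_u\cap C_u(x_u,z_u)\big)\in\J_0,\]
contrary to the choice made at stage $n$.

By Fact \ref{ext}, some Borel ideal $\J_1$ contains every $\mc K_x$. If $x\in Q$ and $X\notin\J_1$, then $X\notin\mc K_x$, which is the conclusion of (b).
\end{proof}

It follows that, in an iterated Sacks extension, a ground model Borel ideal contains all but countably many members of any given almost disjoint family. We need this for countably many families at once.

\begin{thm}\label{cover}
Let $\lam>0$, and let $\dot X_{e,n}$, for $e\in E$ and $n\in\om$, be $\PP_\lam$-names for subsets of $\om$. Suppose that $P$ forces $\dot X_{e,n}\cap\dot X_{e',n}$ to be finite whenever $e\ne e'$. Then there are a prism $Q\sub P$, a Borel ideal $\J$ and a countable $N\sub E$ such that $Q\Vdash\dot X_{e,n}\in\J$ for all $n$ and all $e\in E\setminus N$.
\end{thm}

\begin{proof}
First fix $n$, a prism $P_0\sub P$ and a Borel ideal $\J_0$. We find a prism $Q_1\sub P_0$, a Borel ideal $\J_1\supseteq\J_0$ and a countable $N_1$ such that $Q_1\Vdash\dot X_{e,n}\in\J_1$ for all $e\notin N_1$.

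Let $\D$ be the set of continuous maps $C:R\to\Pw$ such that $R\sub P_0$ is a prism and $R\Vdash C(\dot s)=\dot X_{e(C),n}$ for some $e(C)\in E$. We regard them as $\lam$-clouds in which $Z$ is a point.

Suppose that $\D$ is not rich for $(P_0,\J_0)$, as witnessed by $Q_1$ and $\J_1$. Then $Q_1$ forces $\dot X_{e,n}\in\J_1$ for every $e$. Otherwise some $R\sub Q_1$ would force $\dot X_{e,n}=C(\dot s)\notin\J_1$ for a continuous $C$, and all values of $C$ on some smaller prism would lie outside $\J_1$. So $N_1=\emptyset$ works.

Suppose that $\D$ is rich. Take $Q_1$, $\D_0$ and $\J_1$ from Proposition \ref{key}(b), and let $N_1=\{e(C):C\in\D_0\}$. The conclusion of that proposition is $\Pi^1_1$, so it holds in the extension. Apply it with $x=s\in Q_1$. It shows that every set outside $\J_1$ has infinite intersection with $X_{e,n}$ for some $e\in N_1$. By almost disjointness, $X_{e,n}\in\J_1$ for all $e\notin N_1$.

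Now run the construction of Lemma \ref{fusion} below $P$. At stage $n$, apply what we have just proved, for this $n$, to each of the $2^n$ prisms in turn. Restore coherence each time by Lemma \ref{systems}(a). Start with the ideal of finite sets, and always use the most recently obtained ideal as $\J_0$. Let $\J$ be the union of the resulting increasing sequence of Borel ideals, and let $N$ be the union of the countable sets. By Lemma \ref{fusion}(i), the prism $Q$ forces that for every $n$ some $P_u$ with $u\in2^n$ is in the generic filter. Hence $Q$, $\J$ and $N$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iter}]
Fix an analytic set $\mc U\sub2^\om\times\Pw$ such that each analytic subset of $\Pw$ is the section $\mc U_e$ for uncountably many $e$. Let $H_e$ be as in Section \ref{secborel}. Let $\I$ be generated by the sets with finite columns, the sets $\{t\}\times\om$, and, for each $e$, the sets $A\sub H_e$ such that $(A)_t\in\mc U_e$ for all but finitely many $t\sub e$. Then $\I$ is analytic and tall.

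Let $E=\{e:\mc U_e\text{ is an ideal}\}$ and $\mc H=\{H_e:e\in E\}$, both computed in the ground model. If finitely many generators covered $H_e$ for some $e\in E$, then looking at a sufficiently long $t\sub e$ would give $\om\in\mc U_e$. Thus $\I$ is proper and $\mc H\sub\I^+$. By $\Pi^1_1$ absoluteness, the members of $\mc H$ remain positive in extensions.

Suppose that $P\in\PP_\lam$ forces that $\{\dot A_e:e\in E\}$ is an $(\I,\Fin)$-ADR of $\mc H$. We may assume that $\lam>0$, since a refinement in the ground model remains one in every extension. Apply Theorem \ref{cover} to the names $(\dot A_e)_t$, with $2^{<\om}$ in place of $\om$ as the second index set. We obtain $Q$, $\J$ and $N$. Choose $e\in E\setminus N$ with $\mc U_e=\J$. By Shoenfield absoluteness, $\J\sub\mc U_e$ holds in the extension. So $Q$ forces that all columns of $\dot A_e$ lie in $\mc U_e$, and hence that $\dot A_e\in\I$. This is a contradiction.
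\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
If $\mf d=\mf c$, use Theorem \ref{pos}(b). This applies, for instance, under $\mathrm{MA}+\mf c=\om_2$. Over a model of CH, the iteration of length $\om_2$ preserves cardinals and forces $\mf c=\om_2$ \cite{BL}. In that extension the family $\mc H$ of Theorem \ref{iter} has size $\om_1$ and has no $(\I,\Fin)$-ADR.
\end{proof}

\section{Remaining questions}\label{secque}

Our counterexample in the Sacks model is analytic. The proof does not give a Borel one, because the set $E$ used there is not analytic. So the following problem, \cite[Question 8.5]{FKV}, stays open. By Theorem \ref{pos}(b), a positive answer requires $\mf d<\mf c$.

\begin{que}
Can a family of fewer than $\mf c$ positive sets of a Borel ideal $\I$ consistently fail to have an $(\I,\Fin)$-ADR?
\end{que}

If CH holds in $V$, the ideal of Theorem \ref{borel} can be neither $F_\sigma$ nor a P-ideal. For such ideals, every positive set has a positive subset almost disjoint from countably many given members of the ideal. So an $\I$-ADR of size at most $\om_1$, as provided by Theorem \ref{FKV}, can be thinned out to an $(\I,\Fin)$-ADR.

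\begin{que}
Over an arbitrary ground model, does Question \ref{Q}(a) have a positive answer for $F_\sigma$ ideals, or for analytic P-ideals? Is CH needed in Proposition \ref{random}?
\end{que}

Question 8.2 of \cite{FKV} also has a weaker form. Theorem \ref{pos} answers it for extensions with an unbounded real. Our counterexamples do not bear on it, since the sets $H_e\cap H_{e'}$ already belong to the ideal.

\begin{que}
In Theorem \ref{FKV}, can each pairwise intersection be covered by a member of $\I\cap V$?
\end{que}

\end{document}
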